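\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\cE}{{\mathcal{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}

\begin{document}

\title{Non-planar dimers are rough along a free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider dimers on a periodic bipartite graph wrapped around a cylinder
with a free boundary. Edges may cross and the positive weights are arbitrary.
At every non-integer slope, the height difference across $L$ periods of the
boundary has variance at least $\pi^{-2}\log L - O(1)$ and obeys a central
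limit theorem. The bound is explicit and does not depend on the weights.
The corresponding question in the bulk is left open.
\end{abstract}

For planar dimers, the size of the height fluctuations is universal
(\cite{KOS}; see also \cite{K}):

\begin{theo}
\label{theo:KOS}
On a doubly periodic planar bipartite graph, take the ergodic Gibbs measure
whose slope is a given non-integer interior point of the Newton polygon.
Then the height difference between faces at distance $L$ has variance
$(\pi^{-2}+o(1))\log L$.
\end{theo}

The height still makes sense when edges cross, but Kasteleyn's determinant,
on which the theorem rests, is lost. Does the height remain rough, and are its
fluctuations Gaussian? Giuliani, Renzi and Toninelli \cite{GRT} proved that
this is so, with convergence to a Gaussian free field, for periodic models on
$\ZZ^2$ with additional non-planar edges of sufficiently small weight.
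Their method is perturbative, and we know of no logarithmic lower bound which
holds for general non-planar graphs and weights.

Theorem \ref{theo:main} and Corollary \ref{coro:clt} below answer both
questions along a free boundary, for all graphs and all weights.
They are not a full extension of Theorem \ref{theo:KOS}: we do not treat
heights far from the boundary, and we prove no matching upper bound.

The main tool is the slow twist of Lieb, Schultz and Mattis \cite{LSM}, used
at non-integer filling as in \cite{YOA}. Aizenman and Nachtergaele \cite{AN}
obtained results of this kind from a loop representation, and Aizenman,
Goldstein and Lebowitz \cite{AGL} showed that bounded fluctuations on a line
force translation symmetry to break. Here there is no alternative of broken
symmetry. We bound the cost of a twist by the covariances of the height
itself, and then add up the costs of M\"obius twists at all scales.

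\section{Free cylinders}

A {\it free cylinder} of circumference $n\ge2$ consists of a finite bipartite
graph $G$, with black and white vertices and positive edge weights, disjoint
sets of vertices $T_j$, $j\in\ZZ/(n)$, each of size $m$, and an automorphism
$\tau$ of $G$ which preserves colors and weights and takes $T_j$ to $T_{j+1}$.
The vertices in $T=\bigcup_j T_j$ are the {\it terminals}.
No embedding of $G$ is required, and $\tau$ may fix vertices outside $T$.

A {\it configuration} is a matching which covers every vertex outside $T$;
terminals may be covered or not. We assume that configurations exist, and pick
one with probability proportional to the product of its edge weights.

The {\it charge} $q(v)$ of a terminal is $1$ if $v$ is black and covered, $-1$
if $v$ is white and covered, and $0$ otherwise. Put
$N_j=\sum_{v\in T_j}q(v)$. A matching covers equally many vertices of each
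color, so the {\it flux} $k=\sum_j N_j$ is the same for all configurations.
The {\it slope} is $\rho=k/n$. By symmetry, $\EE N_j=\rho$.

How does a lattice model fit this definition? Take a doubly periodic bipartite
graph, drawn in the plane with crossings allowed. Identify points which differ
by $n$ horizontal periods, and keep the part between two horizontal lines
which miss the vertices and are too far apart for an edge to cross both.
Each severed edge receives a pendant vertex of its own, with the color of the
endpoint it lost. The pendant vertices on the top line are the terminals,
grouped by period.

On the bottom line we prescribe only the total flux. This too can be done by a
graph. Attach a new black pendant vertex to each white pendant vertex at the
bottom, so that all loose ends there are black. Then add $\ell$ white
vertices, each joined to all these loose ends. All new edges have weight $1$.
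A matching of the rest of the graph which leaves exactly $\ell$ loose ends
uncovered extends in $\ell!$ ways, and the others do not extend. Thus the
choice of $\ell$ selects the flux and has no other effect on the measure.

Domino tilings of a three-dimensional slab of thickness $d$ are an example: a
period is two cubes long and $m=2d$. So is the ice model on any doubly
periodic graph with even degrees, for instance on a slab of the diamond
lattice. To see this, make each edge a black vertex and replace each vertex of
degree $2s$ by $s$ white vertices, joined to its $2s$ edges. Orient an edge
towards the vertex it is matched to. Every orientation obeying the ice rule
then arises from the same number of matchings, and the edges severed by the
top line serve as terminals.

\section{The height polynomial}

For $1\le L\le n/2$, the {\it height difference} across $L$ periods is
\[ h_L=N_1+\cdots+N_L. \]
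In a lattice model this is the signed number of dimers crossing a segment of
the top line. Up to sign and an additive constant, it is the usual height
difference between the ends of the segment. Its distribution is recorded by
the {\it height polynomial} $H_L(z)=\EE\, z^{h_L}$, a Laurent polynomial.

\begin{theo}
\label{theo:main}
Consider a free cylinder of circumference $n$ and slope $\rho$, with $m$
terminals per period, and let $1\le L\le n/2$.
\begin{enumerate}[(a)]
\item If $\rho\notin\ZZ$, then
\[ \Var h_L\ \ge\ \frac1{\pi^2}\,\log\frac{L\sin^2\pi\rho}{14\,m}. \]
\item All non-zero roots of $H_L$ are real and negative.
\end{enumerate}
\end{theo}

The new statement is (a). Item (b) is a standard consequence of the
Heilmann--Lieb theorem, and is included for the sake of
Corollary \ref{coro:clt}.

The hypothesis on $\rho$ is needed: a cylinder with a single configuration has
integer slope and no fluctuations. Nor can the inequality be reversed in this
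generality. If $G$ is complete bipartite and $T$ is its black side, then $h_L$
is hypergeometric, and its variance may be of order $L$. We do not claim that
the constant $\pi^{-2}$ is optimal at a free boundary.

\section{The Dirichlet form}

We begin with the familiar device of superimposing two matchings.
Let $M$ and $M'$ be independent configurations, with charges $q$ and $q'$.
Their symmetric difference is a disjoint union of alternating cycles and
paths. An end of a path is covered by only one of the two matchings, and is
therefore a terminal.

Exchanging $M$ and $M'$ along one component gives another pair of
configurations, with the same product of weights. Hence, given $M\cap M'$ and
$M\triangle M'$, each component is in either of its two states with
probability $1/2$, independently of the others.

The difference $\delta=q-q'$ vanishes except at the ends of paths. At the two
ends of a path it takes the values $1$ and $-1$. Indeed, ends of the same
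color are covered by different matchings, and ends of different colors by the
same matching. Exchanging along the path reverses both values. For distinct
terminals $u$ and $v$, it follows that
\begin{equation}
\label{eq:cov}
\Cov(q(u),q(v))=\tfrac12\,\EE\,\delta(u)\delta(v)
=-\tfrac12\,\PP(\text{a path has ends $u$ and $v$})\le0.
\end{equation}

For $r\ne0$ in $\ZZ/(n)$, let $2c_r$ be the expected number of paths with one
end in $T_j$ and the other in $T_{j+r}$. It does not depend on $j$, and
$c_r=c_{-r}\ge0$. The {\it Dirichlet form} of a function $f:\ZZ/(n)\to\CC$ is
\[ \cE(f)=\frac12\sum_j\sum_{r\ne0}c_r\,|f_{j+r}-f_j|^2
=\frac12\,\EE\sum_{\rm paths}|f_i-f_j|^2, \]
where, in the last sum, $T_i$ and $T_j$ contain the ends of the path.

\begin{lemma}
\label{lemma:form}
If the $f_j$ are real and $|x_j|=1$ for all $j$, then
\[ \Var\sum_j f_jN_j=\cE(f)\le\frac m2\sum_j f_j^2,
\qquad
\Big|\,\EE\prod_j x_j^{N_j}\Big|^2\ge1-\cE(x). \]
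\end{lemma}

\noindent{\it Proof.}
The variance is half the second moment of $\sum_j f_j(N_j-N_j')$. This
variable is a sum of terms $\pm(f_i-f_j)$, one for each path, with
conditionally independent fair signs, which gives the equality. In particular
$\sum_{r\ne0}c_r=\Var N_0$. Each charge has variance at most $1/4$, so
(\ref{eq:cov}) implies $\Var N_0\le m/4$. The first inequality now follows
from $(f_{j+r}-f_j)^2\le2f_{j+r}^2+2f_j^2$.

For the second, write $x_j=e^{i\theta_j}$ and average over the signs again:
\[ \Big|\,\EE\prod_j x_j^{N_j}\Big|^2=\EE\prod_j x_j^{N_j-N_j'}
=\EE\prod_{\rm paths}\cos(\theta_i-\theta_j). \]
For $y,y'\in[-1,1]$ we have $1-yy'\le(1-y)+(1-y')$. By induction, the last
product is at least $1-\sum_{\rm paths}(1-\cos(\theta_i-\theta_j))$.
Since $1-\cos(\theta_i-\theta_j)=\frac12|x_i-x_j|^2$, we are done.
\hfill$\Box$

\medskip

The second inequality involves the $x_j$ and not a choice of their arguments.
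It therefore remains useful when $x$ winds around the origin. A {\it twist} is
a smooth function $\theta:\RR\to\RR$ with $\theta(y+n)=\theta(y)+2\pi$.
At non-integer slope, even a very slow twist costs almost a full unit of $\cE$.

\begin{lemma}
\label{lemma:twist}
Let $\rho\notin\ZZ$, let $\theta$ be a twist and put $x_j=e^{i\theta(j)}$.
Then
\[ \cE(x)\ \ge\ 1-\frac{m}{8\sin^2\pi\rho}\int_0^n\theta'(y)^2\,dy. \]
\end{lemma}

\noindent{\it Proof.}
Set $X=\prod_j x_j^{N_j}$, $g_j=\theta(j+1)-\theta(j)$ and $Y=\sum_j g_jN_j$.
The $g_j$ add up to $2\pi$, so $\EE Y=2\pi\rho$. From the symmetry $\tau$, the
variable $Xe^{iY}=\prod_j x_{j+1}^{N_j}$ has the same distribution as $X$.
Therefore
\[ (1-e^{2\pi i\rho})\,\EE X=\EE\big[X\,(e^{iY}-e^{i\EE Y})\big]. \]
The right hand side has absolute value at most $\EE|Y-\EE Y|$. Squaring, and
using Lemma \ref{lemma:form} and the Cauchy--Schwarz inequality,
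\[ 4\sin^2(\pi\rho)\,|\EE X|^2\le\Var Y\le\frac m2\sum_j g_j^2
\le\frac m2\int_0^n\theta'(y)^2\,dy. \]
Finally, $\cE(x)\ge1-|\EE X|^2$, again by Lemma \ref{lemma:form}.
\hfill$\Box$

\medskip

Why must the boundary be free? Along a line in the bulk, the objects which may
be exchanged are loops, and a loop may cross the line many times. The small
phase differences at its crossings can then add up, and our proof of the
second inequality in Lemma \ref{lemma:form} breaks down. A path has only two
ends.

\section{The proof}

First consider (a). Write $|r|$ for the distance from $r$ to $0$ in $\ZZ/(n)$.
Since $L\le n/2$, an interval of length $L$ and its translate by $r$ differ in
$2\min(|r|,L)$ points. Lemma \ref{lemma:form}, applied to the indicator of the
interval, gives
\begin{equation}
\label{eq:var}
\Var h_L=\sum_{r\ne0}c_r\min(|r|,L).
\end{equation}
We shall bound the function $\min(|r|,L)$ from below by a mixture of costs of
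twists. Set
\[ \kappa=\frac{\pi^2m}{2\sin^2\pi\rho},\qquad
\varphi_r=\frac{2\pi|r|}{n}. \]
As $e\pi^2/2<14$, it suffices to prove that
\begin{equation}
\label{eq:goal}
\pi^2\Var h_L\ge\log(L/\kappa)-1,
\end{equation}
and we may assume $L>\kappa$.

For $t>0$, put $a=e^{-t/2}$, $b=a^2$ and
\[ B(z)=\frac{z-a}{1-az}=-a+(1-b)\sum_{p\ge1}a^{p-1}z^p. \]
The map $B$ is an orientation preserving diffeomorphism of the unit circle.
Thus, for each $s\in[0,1]$, a continuous argument $\theta_s(y)$ of
$B(e^{2\pi i(y+s)/n})$ is a twist. By Parseval's identity for $B'$,
\[ \int_0^n\theta_s'(y)^2\,dy
=\frac{4\pi^2}{n}(1-b)^2\sum_{p\ge1}p^2b^{p-1}
=\frac{4\pi^2}{n}\,\frac{1+b}{1-b}
=\frac{4\pi^2}{n}\coth\frac t2. \]
Writing $x^s_j=e^{i\theta_s(j)}$, Lemma \ref{lemma:twist} becomes
\begin{equation}
\label{eq:cost}
\cE(x^s)\ge1-\frac\kappa n\coth\frac t2.
\end{equation}

Averaging over $s$ turns a sum over $j$ into an integral over the circle, and
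Parseval's identity applies once more:
\begin{align*}
\int_0^1\frac12\sum_j|x^s_{j+r}-x^s_j|^2\,ds
&=n(1-b)^2\sum_{p\ge1}b^{p-1}(1-\cos p\varphi_r)\\
&=n\,\frac{(1-b^2)(1-\cos\varphi_r)}{1-2b\cos\varphi_r+b^2}\\
&=n\sinh t\ \frac{\sin^2(\varphi_r/2)}{\sinh^2(t/2)+\sin^2(\varphi_r/2)}.
\end{align*}
The last fraction is at most $\varphi_r^2/(t^2+\varphi_r^2)$, because
$\sin y\le y\le\sinh y$ for $y\ge0$. Together with (\ref{eq:cost}), this shows
that, for every $t>0$,
\begin{equation}
\label{eq:scale}
n\sum_{r\ne0}c_r\,\frac{\varphi_r^2}{t^2+\varphi_r^2}
\ \ge\ \frac1{\sinh t}\Big(1-\frac\kappa n\coth\frac t2\Big).
\end{equation}

It remains to add up the scales. Define $0<t_0<t_1$ by
$\tanh(t_0/2)=\kappa/n$ and $\tanh(t_1/2)=L/n$, and integrate
(\ref{eq:scale}) from $t_0$ to $t_1$. The inverse of $\tanh$ has derivative at
most $4/3$ on $[0,1/2]$, so that $t_1\le8L/(3n)<\pi^2L/n$. Hence
\[ n\int_{t_0}^{t_1}\frac{\varphi_r^2}{t^2+\varphi_r^2}\,dt
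\le n\min\Big(\frac{\pi\varphi_r}2,\,t_1\Big)\le\pi^2\min(|r|,L), \]
and, by (\ref{eq:var}), the left hand side of (\ref{eq:scale}) integrates to
at most $\pi^2\Var h_L$. On the right hand side substitute $u=\coth(t/2)$, for
which $du/u=-dt/\sinh t$. The integral is
\[ \int_{n/L}^{n/\kappa}\Big(1-\frac{\kappa u}{n}\Big)\frac{du}{u}
=\log\frac L\kappa-1+\frac\kappa L. \]
This gives (\ref{eq:goal}), and with it item (a).

For (b) we use the theorem of Heilmann and Lieb (\cite{HL}; see also
\cite{COSW}): for a finite graph with non-negative edge weights, the sum over
all matchings
\[ \sum_M w(M)\prod_{v\ {\rm covered\ by}\ M}z_v \]
does not vanish when all $z_v$ have positive real part. Here $w(M)$ is the
product of the weights in $M$.

Set $z_v=R$ for each of the $\nu$ vertices outside $T$, divide by $R^\nu$ and
let $R\to+\infty$. Only configurations survive. The limit is a non-zero
polynomial in the variables $z_v$, $v\in T$, and by Hurwitz's theorem it has
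the same non-vanishing property. Inversion preserves the right half-plane, so
we may invert the variables of the white terminals. We obtain
\[ \EE\prod_{v\in T}y_v^{\,q(v)}\ne0
\qquad\text{whenever all }\operatorname{Re}y_v>0. \]
Take $y_v=\alpha$ on $T_1\cup\cdots\cup T_L$ and $y_v=\beta$ on the other
terminals. The expectation equals $\beta^kH_L(\alpha/\beta)$. Every complex
number outside $(-\infty,0]$ is a quotient of two numbers with positive real
part, and (b) follows.

The two items combine into a central limit theorem which is uniform in the
graph and in its weights.

\begin{coro}
\label{coro:clt}
There is an absolute constant $C$ such that, for every free cylinder, every
$L\le n/2$ with $L\sin^2\pi\rho>14m$ and every real $y$,
\[ \bigg|\,\PP\Big(\frac{h_L-\rho L}{\sqrt{\Var h_L}}\le y\Big)
-\frac1{\sqrt{2\pi}}\int_{-\infty}^ye^{-u^2/2}\,du\,\bigg|
\le C\Big(\log\frac{L\sin^2\pi\rho}{14\,m}\Big)^{-1/2}. \]
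\end{coro}

\noindent{\it Proof.}
This is Harper's argument \cite{H}. By (b), $H_L(z)$ is a power of $z$ times a
product of factors $1-p_i+p_iz$ with $0<p_i<1$. Thus $h_L$ is distributed as a
constant plus a sum of independent Bernoulli variables. The third absolute
central moment of such a variable is at most its variance, so the
Berry--Esseen theorem bounds the left hand side by an absolute constant times
$(\Var h_L)^{-1/2}$. Now apply (a).
\hfill$\Box$

\end{document}
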